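\documentclass[amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Are the characters of Fourier and measure algebras stable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Only for some groups. A commutative Banach algebra has Johnson's AMNM property if its almost multiplicative functionals are near multiplicative ones. We prove that the Fourier algebra of an almost connected group has this property if and only if, for some $D$, every nontrivial compact subgroup has a nontrivial representation of dimension at most $D$. In particular, the property holds for all connected Lie groups and fails for some compact connected groups. It also holds for every discrete linear group in characteristic zero. For the measure algebra of a locally compact abelian group, we show that it holds exactly when the group is discrete.
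\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview of results}

The duality theorems of Pontryagin, Tannaka and Eymard recover a locally compact group $G$ from the multiplication of its matrix coefficients. In Eymard's version~\cite{Eym}, every character of the Fourier algebra $A(G)$ is the evaluation at a point of $G$. We ask whether this survives small errors: does an \emph{almost} multiplicative functional still determine a point?

This is an instance of a general problem of Johnson~\cite{J86}. The \emph{defect} of a bounded functional $T$ on a commutative Banach algebra is
\begin{equation*}
\df T:=\sup\{|T(uv)-T(u)T(v)|:\norm{u},\norm{v}\le 1\}.
\end{equation*}
The algebra is called \emph{AMNM} if for every $\eta>0$ there is a $\delta>0$ such that each $T$ with $\df T\le\delta$ lies within norm distance $\eta$ of a multiplicative functional, possibly zero. The problem is to decide which algebras are AMNM. For abelian groups, where the Fourier algebra is the group algebra of the dual group, the answer has been known since 1986:

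\begin{theorem}[Johnson~\cite{J86}]\label{th:J}
If $G$ is a locally compact abelian group, then $L^1(G)\cong A(\hat G)$ is AMNM.
\end{theorem}

Later work treated uniform algebras~\cite{Jar,Sid}, algebras of smooth functions~\cite{How} and weighted semilattice algebras~\cite{Choi}, with counterexamples in~\cite{Sid,Choi}. The main general criterion says that amenable Banach algebras are AMNM~\cite{J88}. However, $A(G)$ is amenable only if $G$ has an abelian subgroup of finite index~\cite{FR}, and the measure algebra $M(G)$ is amenable only if $G$ is discrete~\cite{DGH}. As far as we know, Johnson's problem for these two families has remained undecided outside those cases.

We solve it for Fourier algebras of almost connected groups, which include all compact and all connected groups, and for measure algebras of abelian groups. The answers are collected in Cor.~\ref{c:main}.

Our positive result applies to arbitrary locally compact groups. It states that $A(G)$ is AMNM whenever the nontrivial closed compactly generated subgroups of $G$ have nontrivial representations of bounded dimension. These representations need not be unitary and $G$ need not be amenable, so groups such as $\mathrm{SL}_n(\R)$ and $\mathrm{SL}_n(\mathbb Q)$ are covered.

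We then give two constructions of almost multiplicative functionals that are far from all multiplicative ones. The first uses compact subgroups without small representations, and for almost connected groups this turns out to be the only obstruction. The second uses a logarithmic phase and works in the measure algebra of every non-discrete locally compact abelian group.

\section{Preliminaries}

Since $\norm{T}^2\le\norm{T}+\df T$, a functional with $\df T\le1$ has norm at most $2$. Induction then gives
\begin{equation}\label{eq:prod}
|T(u_1\cdots u_r)-T(u_1)\cdots T(u_r)|\le 2^r\,\df T\,\norm{u_1}\cdots\norm{u_r}.
\end{equation}
All thresholds $\delta$ below are taken to be at most $1$.

Groups are locally compact and Hausdorff, and $\lambda$ is the left regular representation. The algebra $B(G)$ consists of the coefficients $\langle\pi(\cdot)\xi,\eta\rangle$ of continuous unitary representations, normed by the infimum of $\norm{\xi}\norm{\eta}$. The coefficients of $\lambda$ form the closed ideal $A(G)$, which therefore contains all coefficients of representations $\lambda\otimes\pi$. Translations are isometric on these algebras, and composition with a continuous homomorphism does not increase the $B$-norm. We use the following standard facts (see also~\cite{KL}).
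\begin{enumerate}[(F1)]
\item The compactly supported functions are dense in $A(G)$. The dual $A(G)^*$ is the group von Neumann algebra, and the characters are the point evaluations, given by the unitaries $\lambda(x)$~\cite{Eym}.
\item For a closed subgroup $H$, restriction maps $A(G)$ contractively onto $A(H)$, and each element of $A(H)$ has an extension of the same norm~\cite{Herz}. For open $H$, extension by zero is isometric.
\item Let $C$ be a coset of a closed subgroup, for instance a point. Every $u\in A(G)$ that vanishes on $C$ is a norm limit of elements with compact support disjoint from $C$~\cite{TT}.
\end{enumerate}

For a nontrivial group $H$, let $d(H)\in\mathbb N\cup\{\infty\}$ be the least $d$ for which there is a nontrivial continuous homomorphism $H\to\GL_d(\C)$. For finite groups this is Gowers' degree of quasirandomness~\cite{Gow}. We set
\begin{equation*}
q(G):=\sup\{d(H): H\ne\{e\}\text{ a closed, compactly generated subgroup of }G\}.
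\end{equation*}
A group is \emph{almost connected} if its quotient by the identity component is compact.

\section{Almost-characters close to point evaluations}\label{sec:pos}

\begin{theorem}[Stability of characters]\label{th:pos}\leavevmode
\begin{enumerate}[(i)]
\item For all $D\in\mathbb N$ and $\tau>0$ there is a $\delta>0$ with the following property. If $q(G)\le D$ and $T\in A(G)^*$ satisfies $\norm{T}\ge\tau$ and $\df T\le\delta$, then there is an $x\in G$ with
\begin{equation*}
\norm{T-\lambda(x)}\le 2\df T.
\end{equation*}
In particular, $A(G)$ is AMNM whenever $q(G)<\infty$.
\item We have $q(G)<\infty$ if $G$ is a Lie group with finitely many components, a discrete residually solvable group, or a discrete group that is linear over a field of characteristic zero.
\end{enumerate}
\end{theorem}

The idea is to confine $T$ to smaller and smaller cosets. A single step uses a finite-dimensional representation $\rho$ and singles out one of its fibres. We first confine the values of $\rho$ to a translate of a fixed compact set (Lemmas~\ref{l:flat} and~\ref{l:compact}), and then to a point (Lemma~\ref{l:point}). Infinitely many such steps may be needed. Lemma~\ref{l:correct} uses the Hahn--Banach theorem to show that their errors do not accumulate.

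Fix $n\ge2$, put $\Gamma:=\GL_n(\R)$, and write $e^{s}:=\operatorname{diag}(e^{s_1},\dots,e^{s_n})$ for $s\in\R^n$. Set
\begin{equation*}
k:=2n^2(n+1),\qquad \beta:=(2n)^{-n/2},\qquad \kappa:=\beta^{n+1}.
\end{equation*}
For $y,B\in\Gamma$ we say that $y$ \emph{fits} $B$ if
\begin{equation*}
|\det(y^{-1}B)|\ge\kappa\prod_{b=1}^n\norm{y^{-1}Be_b}_\infty .
\end{equation*}
This relation is unchanged if we rescale $y$, rescale individual columns of $B$, or multiply both matrices on the left by the same element of $\Gamma$. Normalizing the columns of $y^{-1}B$ shows that if $y$ fits $B$, then
\begin{equation}\label{eq:fit}
y=B\,e^{a}\,Q^{-1},\qquad a\in\R^n,\quad Q\in\mathcal Q,
\end{equation}
with $a$ and $Q$ depending continuously on $y$. Here $\mathcal Q\subset\Gamma$ is the compact set of matrices whose columns have sup-norm $1$ and whose determinant has modulus at least $\kappa$.

A tuple of vectors in $\R^n$ is \emph{generic} if any $n$ of them are linearly independent. Forster's theorem~\cite{For} states that for generic $v_1,\dots,v_k$ there is an $F\in\Gamma$ such that the unit vectors $\hat v_i:=Fv_i/\norm{Fv_i}_2$ satisfy
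\begin{equation}\label{eq:For}
\sum_{i=1}^k\langle\hat v_i,t\rangle^2=\frac kn\qquad\text{for all unit vectors }t\in\R^n .
\end{equation}
We combine it with a sampling argument of the kind used by Clarkson and Shor~\cite{CS}.

\begin{lemma}[An equivariant choice of frame]\label{l:flat}
There is a Borel map $\Phi$ from generic $k$-tuples to $\Gamma$, with $\Phi(gv)=g\Phi(v)$ for all $g\in\Gamma$, such that the following holds. For every $\gamma>0$ there is an $M=M(n,\gamma)$ such that, for every absolutely continuous probability measure $\nu$ on $\R^n$, there are $M$ matrices in $\Gamma$ with
\begin{equation*}
\nu^{\otimes k}\{v:\Phi(v)\text{ fits none of them}\}\le\gamma .
\end{equation*}
\end{lemma}

\begin{proof}
Let $v$ be generic. By Eq.~\eqref{eq:For}, for every unit vector $t$ at least $k/(2n)=n(n+1)$ indices satisfy $\langle\hat v_i,t\rangle^2\ge1/(2n)$. Hence we can form $n+1$ disjoint ordered bases from the $\hat v_i$, one vector at a time, so that each vector has distance at least $(2n)^{-1/2}$ from the span of its predecessors in the same basis. The resulting matrices $\hat B_0,\dots,\hat B_n$ satisfy $\beta\le|\det\hat B_j|\le1$. By Cramer's rule and Hadamard's inequality, the entries of $\hat B_0^{-1}\hat B_j$ have modulus at most $1/\beta$. Its determinant has modulus at least $\beta$, so $\hat B_0$ fits every $\hat B_j$.

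Let $B_0,\dots,B_n$ be the corresponding matrices formed from the original vectors $v_i$. We have shown that
\begin{equation*}
\Pi:=\Big\{s\in\R^n:\ \sum_a s_a=0,\ \ B_0e^{s}\text{ fits each of }B_1,\dots,B_n\Big\}
\end{equation*}
is nonempty. By genericity, the matrices $X^j:=B_0^{-1}B_j$, $j\ge1$, have no zero entries. Inside the hyperplane $\sum_a s_a=0$, the set $\Pi$ is given by the linear inequalities
\begin{equation}\label{eq:lin}
\sum_{b=1}^n\big(\ln|X^j_{f(b),b}|-s_{f(b)}\big)\le\ln\frac{|\det X^j|}{\kappa},
\end{equation}
where $1\le j\le n$ and $f$ runs over all self-maps of $\{1,\dots,n\}$. The constant maps bound every $s_a$ from below, so $\Pi$ is a compact polytope. Take a vertex $s$. It is the unique solution in the hyperplane of $n-1$ of the conditions~\eqref{eq:lin}, read as equations. At least one index $j_*\in\{1,\dots,n\}$ does not occur in these equations, and $B_0e^s$ nevertheless fits $B_{j_*}$.

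By a \emph{recipe} we mean a choice of $n+1$ disjoint ordered $n$-subsets of $\{1,\dots,k\}$, of $n-1$ pairs $(j,f)$ whose linear forms in~\eqref{eq:lin} are independent on the hyperplane, and of an unused index $j_*$. The number $R$ of recipes depends only on $n$. Solving the equations of a recipe defines a continuous map $\Psi(v):=B_0e^{s}$ on generic tuples. It is equivariant because the $X^j$ are invariant, and it does not depend on the vectors in $B_{j_*}$. Call the recipe \emph{successful} at $v$ if $\Psi(v)$ fits $B_{j_*}$. This is a $\Gamma$-invariant condition, and every generic $v$ has a successful recipe. Order the recipes and let $\Phi(v)$ be the output of the first successful one.

Now fix $\nu$, and let $p(y)$ be the probability that $y$ fits a matrix with independent columns of law $\nu$. For a fixed recipe, $\Psi(v)$ and $B_{j_*}$ are independent under $\nu^{\otimes k}$. Thus, for any $r\in(0,1)$, the probability that the recipe is successful and $p(\Psi(v))\le r$ is at most $r$. Consequently $p(\Phi(v))\le r$ has probability at most $Rr$.

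Draw $M$ further independent matrices with columns of law $\nu$. The probability that $\Phi(v)$ fits none of them is at most $Rr+(1-r)^M$. This is at most $\gamma$ for suitable $r$ and $M$ depending only on $n$ and $\gamma$. By Fubini's theorem, some fixed choice of the $M$ matrices obeys the same bound.
\end{proof}

\begin{lemma}[Confinement to a compact set]\label{l:compact}
For every $\tau>0$ there are $\delta,c>0$ and a compact set $Z\subset\Gamma$, depending only on $n$ and $\tau$, such that the following holds. Let $H$ be $\sigma$-compact, let $\rho:H\to\Gamma$ be a continuous homomorphism, and let $S\in A(H)^*$ satisfy $\norm{S}\ge\tau$ and $\df S\le\delta$. Then there are $x,x'\in\Gamma$ and $w\in A(H)$ with
\begin{equation*}
\norm{w}\le1,\qquad |S(w)|\ge c,\qquad w(h)=0\ \text{ unless }\ \rho(h)\in x'Zx .
\end{equation*}
\end{lemma}

\begin{proof}
All constants depend only on $n$ and $\tau$, and we decrease $\delta$ finitely many times.

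\emph{Step 1: passing to a power.} Choose unit vectors $\xi_*,\eta_*\in L^2(H)$ such that $u:=\langle\lambda(\cdot)\xi_*,\eta_*\rangle$ satisfies $|S(u)|\ge\tau/2$. By Eq.~\eqref{eq:prod} we may assume $|S(u^k)|\ge c_1:=\frac12(\tau/2)^k$.

Equip $\Omega:=(H\times\R^n)^k$ with the product of left Haar measures and standard Gaussian measures. Let $H$ act by simultaneous left translation on the $H$-coordinates, and let $\pi$ be the resulting representation on $L^2(\Omega)$. Its coefficients
\begin{equation*}
[\xi,\eta](h):=\langle\pi(h)\xi,\eta\rangle=\int_\Omega\xi(\omega)\overline{\eta(h\omega)}\,d\omega
\end{equation*}
belong to $A(H)$ and have norm at most $\norm{\xi}\norm{\eta}$. Moreover, $u^k=[\Xi,\Xi']$ for $\Xi:=(\xi_*\otimes1)^{\otimes k}$ and $\Xi':=(\eta_*\otimes1)^{\otimes k}$.

For $\omega=(h_i,z_i)_{i=1}^k$ put $v_i:=\rho(h_i)z_i$. After removing an invariant null set from $\Omega$, these tuples are generic, and $Y(\omega):=\Phi(v)$ satisfies
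\begin{equation}\label{eq:equi}
Y(h\omega)=\rho(h)Y(\omega).
\end{equation}
Under either of the probability densities $|\Xi|^2$ and $|\Xi'|^2$, the $v_i$ are independent with a common absolutely continuous law. Apply Lemma~\ref{l:flat} to both laws with $\gamma=(c_1/8)^2$, and discard the parts of $\Xi$ and $\Xi'$ on which $Y$ fits none of the respective $M$ matrices. Since $\norm{S}\le2$, this changes $S([\Xi,\Xi'])$ by at most $c_1/2$.

The matrices $Q'^{-1}Q$ with $Q,Q'\in\mathcal Q$ form a compact subset of $\Gamma$. By the expansion of the determinant and uniform continuity, there are $L\ge1$ and a finite Borel partition of $\mathcal Q$ with this property: for every pair of cells there is a permutation $\sigma$ such that
\begin{equation}\label{eq:entries}
L^{-1}\le|(Q'^{-1}Q)_{\sigma(i),i}|\le L
\end{equation}
for all $i$ and all $Q,Q'$ in the respective cells.

Split what remains of $\Xi$ and $\Xi'$ according to the first matrix that $Y$ fits and to the cell containing the matrix $Q$ of Eq.~\eqref{eq:fit}. The number of pieces is bounded. We therefore obtain a constant $c_2>0$ and vectors $\xi,\eta$ of norm at most $1$, vanishing outside Borel sets $E,E'$, such that $|S([\xi,\eta])|\ge c_2$ and
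\begin{equation*}
Y=Be^{a}Q^{-1}\ \text{ on }E,\qquad Y=B'e^{a'}Q'^{-1}\ \text{ on }E'.
\end{equation*}
Here $B,B'$ are fixed, $a,a',Q,Q'$ are Borel functions, and Eq.~\eqref{eq:entries} holds with a fixed $\sigma$.

\emph{Step 2: fixing the diagonal factors.} If $\omega\in E$ and $h\omega\in E'$, then Eq.~\eqref{eq:equi} gives
\begin{equation}\label{eq:rho}
B'^{-1}\rho(h)B=e^{a'(h\omega)}\,Q'(h\omega)^{-1}Q(\omega)\,e^{-a(\omega)} .
\end{equation}
Define $\Z^n$-valued functions by $\alpha_i:=\lfloor a_i\rfloor$ and $\alpha'_i:=\lfloor a'_{\sigma(i)}\rfloor$, and fix an integer $N\ge2\ln L+2$. The left side of Eq.~\eqref{eq:rho} does not depend on $\omega$. Looking at its entries $(\sigma(i),i)$, we see that for fixed $h$ any two values of $\alpha'(h\omega)-\alpha(\omega)$ differ by at most $N$ in the sup-norm.

For $\theta$ in the torus $(\R/2\pi\Z)^n$, with normalized measure, put
\begin{equation*}
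w_\theta:=[e^{-i\theta\cdot\alpha}\xi,\ e^{-i\theta\cdot\alpha'}\eta],\qquad \psi(\theta):=S(w_\theta).
\end{equation*}
The map $\theta\mapsto w_\theta$ is continuous into the unit ball of $A(H)$. Its Fourier coefficients are
\begin{equation}\label{eq:what}
\hat w(m)=\sum_{j\in\Z^n}[\xi_j,\eta_{j+m}],\qquad \xi_j:=\xi 1_{\{\alpha=j\}},\quad\eta_j:=\eta1_{\{\alpha'=j\}} .
\end{equation}
By the preceding paragraph, $\hat w(m)\hat w(m')=0$ whenever $\norm{m-m'}_\infty>N$. We use this twice, writing $\Lambda:=(2N+1)^n$.

First, for each $h$ the function $\theta\mapsto w_\theta(h)w_{-\theta}(h)$ is a trigonometric polynomial with frequencies in $[-N,N]^n$. Hence the other $A(H)$-valued Fourier coefficients of $w_\theta w_{-\theta}$ vanish, and $S(w_\theta w_{-\theta})$ has at most $\Lambda$ nonzero Fourier coefficients. It differs from $\psi(\theta)\psi(-\theta)$ by at most $\delta$, so each coefficient has modulus at most $\norm{\psi}_2^2+\delta$. Evaluation at $\theta=0$ yields
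\begin{equation*}
c_2^2-\delta\le\Lambda(\norm{\psi}_2^2+\delta).
\end{equation*}
For small $\delta$ this gives $\norm{\psi}_2^2\ge c_2^2/(2\Lambda)$.

Second, $\psi(\theta)\psi(\theta')$ differs by at most $\delta$ from $S(w_\theta w_{\theta'})$, whose Fourier coefficients vanish for $\norm{m-m'}_\infty>N$. By Parseval's identity,
\begin{equation*}
\norm{\psi}_2^4=\sum_{m,m'}|\hat\psi(m)|^2|\hat\psi(m')|^2\le\delta^2+\Lambda\norm{\psi}_2^2\max_m|\hat\psi(m)|^2 .
\end{equation*}
For small $\delta$ there is thus an $m$ with $|S(\hat w(m))|=|\hat\psi(m)|\ge c:=c_2/(2\Lambda)$.

In Eq.~\eqref{eq:what} we have $\sum_j\norm{\xi_j}\norm{\eta_{j+m}}\le1$. So for some $j$ with $\xi_j,\eta_{j+m}\neq0$, the function
\begin{equation*}
w:=\frac{[\xi_j,\eta_{j+m}]}{\norm{\xi_j}\norm{\eta_{j+m}}}
\end{equation*}
satisfies $|S(w)|\ge c$. If $w(h)\ne0$, then Eq.~\eqref{eq:rho} holds for some $\omega$ with $a(\omega)$ and $a'(h\omega)$ in two fixed unit cubes. Absorbing the corners of these cubes and the matrices $B,B'$ into $x,x'$, we get $\rho(h)\in x'Zx$ with
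\begin{equation*}
Z:=\{e^{r'}Q'^{-1}Qe^{-r}: r,r'\in[0,1]^n,\ Q,Q'\in\mathcal Q\}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Confinement to a fibre]\label{l:point}
In Lemma~\ref{l:compact}, $\delta$ can be chosen so that, in addition, there is a $z\in\Gamma$ with
\begin{equation*}
|S((f\circ\rho)\,w)|\ge c/2\qquad\text{for all }f\in A(\Gamma)\text{ with }\norm{f}=f(z)=1 .
\end{equation*}
\end{lemma}

\begin{proof}
For $f\in B(\Gamma)$ put $\tilde f(h):=f(x'^{-1}\rho(h)x^{-1})$ and $\varphi(f):=S(\tilde fw)/S(w)$. Then $\varphi(1)=1$, and $\varphi$ annihilates the functions that vanish on $Z$. For $f,g$ in the unit ball, both $S(w)S(\tilde f\tilde gw)$ and $S(\tilde fw)S(\tilde gw)$ are within $\delta$ of $S(\tilde f\tilde gw^2)$. Hence $\df\varphi\le\delta':=2\delta/c^2$.

Let $V_r$ be the ball of radius $r$ around the identity for a left-invariant Riemannian metric on $\Gamma$, and let $\mu$ be Haar measure. Define
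\begin{equation*}
p_{y,r}:=\mu(V_r)^{-1}\langle\lambda(\cdot)1_{V_r},1_{yV_{2r}}\rangle\in A(\Gamma).
\end{equation*}
This function equals $1$ on $yV_r$ and vanishes outside $yV_{3r}$. For bounded $r$, the volume $\mu(V_r)$ is comparable to $r^{n^2}$. So there are constants $L\ge1$ and $N$ such that, for all $r\le1$, we have $\norm{p_{y,r}}\le L$ and $yV_{3r}$ is covered by $N$ balls of radius $r/2$ centred in it. Enlarge $N$ so that $Z$ is covered by $N$ balls of radius $1$.

Suppose that $\norm{f}\le L$, that $|\varphi(f)|\ge1/2$, and that $Z\cap\{f\ne0\}$ is covered by $y_1V_r,\dots,y_NV_r$ with $r\le1$. Then $f\prod_j(1-p_{y_j,r})$ vanishes on $Z$, and Eq.~\eqref{eq:prod} gives
\begin{equation*}
|\varphi(f)|\prod_{j=1}^N|1-\varphi(p_{y_j,r})|\le2^{N+1}L(1+L)^N\delta'<2^{-N-1}
\end{equation*}
if $\delta$ is small. Therefore $|\varphi(p_{y_j,r})|\ge1/2$ for some $j$.

Start with $f=1$ and $r=1$, and repeat with the function just found and half the radius. This produces functions $p_i:=p_{x_i,2^{-i}}$ with $|\varphi(p_i)|\ge1/2$ and $x_{i+1}\in x_iV_{3\cdot2^{-i}}$. The $x_i$ converge to some $z_0\in\Gamma$, and the supports of the $p_i$ shrink to $z_0$.

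Let $f\in A(\Gamma)$ with $\norm{f}=f(z_0)=1$. Applying (F3) to $(f-1)p_{z_0,1}$ and using $\norm{p_i}\le L$, we find $\norm{(f-1)p_i}\to0$. Hence
\begin{equation*}
\tfrac12|\varphi(f)-1|\le\limsup_i|\varphi(f-1)\varphi(p_i)|\le2L\delta',
\end{equation*}
so that $|\varphi(f)|\ge1/2$ for small $\delta$. Since translations are isometric, $z:=x'z_0x$ has the required property.
\end{proof}

It remains to iterate. The dual $A(G)^*$ is an $A(G)$-module via $(u\cdot R)(v):=R(uv)$, and
\begin{equation}\label{eq:eig}
\norm{u\cdot T-T(u)T}\le\df T\,\norm{u}.
\end{equation}
For a closed set $C\subseteq G$, let $J(C)$ be the ideal of all $u\in A(G)$ with compact support disjoint from $C$, and let $\cV(C)\subseteq A(G)^*$ be its annihilator. By (F1), $\cV(\emptyset)=\{0\}$. A \emph{retraction onto} $C$ is a linear contraction $P:A(G)^*\to\cV(C)$ that fixes $\cV(C)$ pointwise and commutes with the module action. Such invariant projections, and their construction from positive definite functions, are familiar from~\cite{KL00}.

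\begin{lemma}[Self-correction]\label{l:correct}
If $P$ is a retraction onto $C$ and $PT\ne0$, then $\norm{T-PT}\le2\df T/\norm{PT}$.
\end{lemma}

\begin{proof}
Applying $P$ in Eq.~\eqref{eq:eig} gives
\begin{equation}\label{eq:eigP}
\norm{u\cdot PT-T(u)PT}\le\df T\,\norm{u}.
\end{equation}
For $u\in J(C)$ the first term vanishes. Thus the restriction of $T$ to $J(C)$ has norm at most $\df T/\norm{PT}$. By the Hahn--Banach theorem there is an $R\in\cV(C)$ within this distance of $T$. The claim follows from $T-PT=(T-R)-P(T-R)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:pos}]
For part (i), let $\delta_0$ and $c$ be the constants of Lemma~\ref{l:point} for $n=2D$ and $\tau/2$. Put $\delta:=\min\{\delta_0/4,\ c\tau/8,\ \tau/4\}$, $\varepsilon:=\df T$ and $t:=\norm{T}$. Let $\mathcal C$ be the family of left cosets of closed subgroups that admit a retraction $P$ with $\norm{T-PT}\le t/4$. It contains $G$.

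Consider a chain in $\mathcal C$ with intersection $C_\infty$. Take the pointwise weak$^*$ limit $P$ of the corresponding retractions along an ultrafilter containing the tails of the decreasing chain. It is a contractive module map, fixes $\cV(C_\infty)$, and satisfies $\norm{T-PT}\le t/4$. A compact set that misses $C_\infty$ misses some member of the chain, so $P$ maps into $\cV(C_\infty)$. As $PT\ne0$, the set $C_\infty$ is nonempty. It is therefore a coset and belongs to $\mathcal C$. By Zorn's lemma, $\mathcal C$ has a minimal element. After translating $T$, we may assume that this is a subgroup $H$, with retraction $P$.

Suppose that $H\ne\{e\}$. By (F2) and (F3) we identify $\cV(H)$ isometrically with $A(H)^*$. Lemma~\ref{l:correct} gives $\norm{T-PT}\le8\varepsilon/(3t)$, and together with Eq.~\eqref{eq:eigP} this shows that $PT$ has defect at most $4\varepsilon$ on $A(H)$. Since $\norm{PT}\ge3t/4$, some compactly supported $u_0$ in the unit ball of $A(H)$ satisfies $|PT(u_0)|\ge t/2$. Choose a nontrivial, open, compactly generated subgroup $H_0$ of $H$ that contains $\supp u_0$. The restriction $S$ of $PT$ to $A(H_0)\subseteq A(H)$ then has norm at least $\tau/2$ and defect at most $\delta_0$.

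As $q(G)\le D$, there is a nontrivial continuous homomorphism $\rho:H_0\to\GL_{2D}(\R)=\Gamma$. Take $w$ and $z$ from Lemma~\ref{l:point}, and put $C':=\rho^{-1}(z)$. This is a proper closed subset of $H$, and it is either empty or a coset. Choose $f_i\in A(\Gamma)$ with $\norm{f_i}=f_i(z)=1$ and supports shrinking to $z$, for instance translates of positive definite functions. With a limit along a free ultrafilter, define
\begin{equation*}
(P'R)(u):=\lim_i\,(PR)\big((f_i\circ\rho)\,u|_{H_0}\big),\qquad R\in A(G)^*,\ u\in A(G).
\end{equation*}
Then $P'$ is a contractive module map. If $u\in J(C')$, the compact set $\rho(H_0\cap\supp u)$ misses $z$, so $(P'R)(u)=0$. If $R\in\cV(C')$, then $PR=R$. Since $(f_i\circ\rho)u|_{H_0}$ agrees with $u$ on $C'$, (F2) and (F3) give $P'R=R$. So $P'$ is a retraction onto $C'$.

Testing on a norm-preserving extension of $w$ shows that $\norm{P'T}\ge c/2$. In particular, $C'$ is nonempty. Lemma~\ref{l:correct} now gives $\norm{T-P'T}\le4\varepsilon/c\le t/2$. Thus $\norm{P'T}\ge t/2$, and a second application gives $\norm{T-P'T}\le4\varepsilon/t$. We may require from the outset that also $\delta\le\tau^2/16$, so that this is at most $t/4$. Then $C'\in\mathcal C$, contrary to the minimality of $H$.

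Hence $H=\{e\}$, and $PT$ is a multiple of $\lambda(e)$ of norm at least $3t/4$. Eq.~\eqref{eq:eigP} becomes
\begin{equation*}
\norm{T-\lambda(e)}\le\frac{4\varepsilon}{3t}\le\frac13 .
\end{equation*}
This forces $t\ge2/3$, and the same inequality yields $\norm{T-\lambda(e)}\le2\varepsilon$. The AMNM property follows because functionals of norm less than $\tau$ are within $\tau$ of zero.\vspace*{5pt}

\emph{Proof of part (ii):} Let $G$ be a Lie group with finitely many components and let $H$ be any nontrivial closed subgroup. If $H\not\subseteq G^\circ$, the regular representation of $G/G^\circ$ is nontrivial on $H$. If $H$ lies in $G^\circ$ but not in its centre, the adjoint representation is nontrivial on $H$. Otherwise $H$ is abelian and has a nontrivial character. Thus
\begin{equation}\label{eq:Lie}
d(H)\le\max\{|G/G^\circ|,\dim G\}.
\end{equation}
A nontrivial subgroup of a residually solvable group has a nontrivial abelian quotient, so $d(H)=1$. Finally, a finitely generated subgroup of $\GL_m(K)$ has its entries in a finitely generated subfield of $K$. In characteristic zero this field embeds in $\C$, so $d(H)\le m$.
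\end{proof}

\section{Almost-characters far from every character}\label{sec:neg}

We turn to the obstructions. A functional of norm one is at distance one from the zero functional. The distance in (i) below is therefore the largest possible, and that in (ii) is asymptotically so.

\begin{theorem}[Instability]\label{th:neg}\leavevmode
\begin{enumerate}[(i)]
\item Let $K$ be a nontrivial compact subgroup of $G$. There is a $T\in A(G)^*$ of norm $1$ with $\df T\le1/d(K)$ whose distance from every multiplicative functional is at least $1$.
\item Let $G$ be abelian and non-discrete, let $n\ge2$, and put $r:=(\ln n)^{-1/2}$. There is a $T\in M(G)^*$ of norm $1$ with $\df T\le r$ whose distance from every multiplicative functional is at least $e^{-r}$.
\end{enumerate}
\end{theorem}

Part (i) rests on the Plancherel estimate that underlies mixing in quasirandom groups~\cite{Gow}. For part (ii) we twist a character by a phase proportional to
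\begin{equation*}
R(\alpha):=\sum_{j=1}^n\alpha_j\ln\frac{|\alpha|}{\alpha_j},\qquad\alpha\in\mathbb N_0^n,\quad|\alpha|:=\sum_j\alpha_j,
\end{equation*}
where terms with $\alpha_j=0$ are zero. This is Ribe's quasi-linear function~\cite{Ribe} on the positive cone. Logarithmic phase twists occur in John's spiral~\cite{John}, and Cuesta and Wolf~\cite{CW} apply them coordinatewise to obtain a logarithmic obstruction to the stability of Wigner's theorem. As $R(\alpha)/|\alpha|$ is the Shannon entropy of $\alpha/|\alpha|$, the usual bounds on the entropy of a mixture give
\begin{equation}\label{eq:R}
0\le R(\alpha+\beta)-R(\alpha)-R(\beta)\le|\alpha+\beta|\ln2 .
\end{equation}

To use $R$ in $M(G)$ we need a grading of that algebra. We obtain it by the method of independent sets, as in Hewitt and Kakutani~\cite{HK}.

\begin{lemma}[Grading of measures]\label{l:grade}
Let $G$ be abelian and non-discrete. For every $n$ there are a contractive unital homomorphism $\Theta:M(G)\to\ell^1(\mathbb N_0^n)$ and probability measures $\sigma_1,\dots,\sigma_n$ such that $\Theta(\sigma_j)$ is the point mass at the $j$-th unit vector.
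\end{lemma}

\begin{proof}
The group $G$ contains a Cantor set $P\not\ni0$ that is \emph{independent}: a finite relation $\sum_{p\in P}m_pp=0$ with integers $m_p$ forces $m_pp=0$ for every $p$~\cite[Theorems 2.5.5, 5.1.4 and 5.2.2]{Rud}. Split $P$ into disjoint Cantor sets $P_1,\dots,P_n$. For $\alpha\in\mathbb N_0^n$, let $\Sigma_\alpha$ be the compact set of sums having $\alpha_j$ summands from $P_j$ for each $j$, repetitions allowed. Call a set \emph{$k$-thin} if it is covered by countably many translates of sets $\Sigma_\beta$ with $|\beta|<k$. For finite $F\subset P$ put
\begin{equation*}
\Sigma_\alpha^F:=\Sigma_\alpha\setminus\bigcup_{|\beta|<|\alpha|}\big((F\cup\{0\})+\Sigma_\beta\big).
\end{equation*}
This differs from $\Sigma_\alpha$ by an $|\alpha|$-thin set.

Write $x\in\Sigma_\alpha^F$ as $\sum_pm_pp$ according to the definition of $\Sigma_\alpha$. Then $m_p=0$ for $p\in F$. Moreover, each $m_p$ is smaller than the order of $p$, since otherwise summands could be deleted. By independence, the $m_p$ are determined by $x$. Let $s(x):=\{p:m_p\ne0\}$. For $z$ in the group generated by $F$, comparison of the coefficients outside $F$ shows:
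\begin{enumerate}[(a)]
\item If $x\in\Sigma_\alpha^F$, $y\in\Sigma_\beta^F$ and $x=y+z$, then $\alpha=\beta$.
\item If $x\in\Sigma_\alpha^F$, $y\in\Sigma_\beta^{F\cup s(x)}$ and $x+y\in z+\Sigma_\gamma$, then $|\gamma|\ge|\alpha|+|\beta|$.
\end{enumerate}
For (b), note that a representation of $x+y-z$ with nonnegative coefficients must use each $p\in s(x)\cup s(y)$ at least as often as $x$ or $y$ does.

Let $M_\alpha$ consist of the measures that are concentrated on countably many translates of $\Sigma_\alpha$ and vanish on all $|\alpha|$-thin Borel sets. Let $M_\infty$ consist of the $\mu$ for which $|\mu|$ vanishes on all translates of all $\Sigma_\alpha$. By Fubini's theorem, $M_\infty$ is an ideal.

If $\alpha\ne\beta$ and $|\alpha|=|\beta|$, then (a) shows that translates of $\Sigma_\alpha$ and $\Sigma_\beta$ meet in an $|\alpha|$-thin set. Hence measures from different spaces $M_\alpha$, $M_\infty$ are mutually singular. Given $\mu\in M(G)$, split off for $k=0,1,\dots$ in turn the largest remaining part that is concentrated on a $(k+1)$-thin set. This gives a unique decomposition
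\begin{equation*}
\mu=\mu_\infty+\sum_\alpha\mu_\alpha,\qquad\mu_\alpha\in M_\alpha,\quad\mu_\infty\in M_\infty,\quad\norm{\mu}=\norm{\mu_\infty}+\sum_\alpha\norm{\mu_\alpha}.
\end{equation*}

We claim that $M_\alpha*M_\beta\subseteq M_{\alpha+\beta}$. By translation and countable additivity, it suffices to treat positive $\mu\in M_\alpha$ and $\nu\in M_\beta$ concentrated on $\Sigma_\alpha$ and $\Sigma_\beta$. Then $\mu*\nu$ is concentrated on $\Sigma_{\alpha+\beta}$. Suppose that $z+\Sigma_\gamma$ meets this set and $|\gamma|<|\alpha|+|\beta|$. Then $z$ is in the group generated by some finite $F\subset P$. Now $\mu$-almost every $x$ lies in $\Sigma_\alpha^F$, and for each such $x$, $\nu$-almost every $y$ lies in $\Sigma_\beta^{F\cup s(x)}$. So (b) gives $(\mu*\nu)(z+\Sigma_\gamma)=0$, which proves the claim.

It follows that $\Theta(\mu)(\alpha):=\mu_\alpha(G)$ defines a contractive unital homomorphism. For $\sigma_j$ take any non-atomic probability measure on $P_j$.
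\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:neg}]
For part (i), let $T(u):=\int_Ku$ with respect to normalized Haar measure. On $K$ we have $\norm{u}_{A(K)}=\sum_\pi d_\pi\norm{\hat u(\pi)}_1$, where $\pi$ runs over the irreducible representations, $d_\pi$ is the dimension and $\norm{\cdot}_1$ is the trace norm~\cite{Eym}. By Plancherel's theorem and (F2),
\begin{equation*}
\norm{u-T(u)}_{L^2(K)}^2=\sum_{\pi\ne1}d_\pi\norm{\hat u(\pi)}_2^2\le\frac1{d(K)}\sum_{\pi\ne1}\big(d_\pi\norm{\hat u(\pi)}_1\big)^2\le\frac{\norm{u}^2}{d(K)} .
\end{equation*}
Since $T(uv)-T(u)T(v)=\int_K(u-T(u))(v-T(v))$, the Cauchy--Schwarz inequality gives $\df T\le1/d(K)$. As an operator on $L^2(G)$, the functional $T$ is the orthogonal projection onto the left $K$-invariant vectors. It has norm $1$ and a nonzero kernel, so its distance from $0$ and from each unitary $\lambda(x)$ is at least $1$.\vspace*{5pt}

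\emph{Proof of part (ii):} With $\Theta$ from Lemma~\ref{l:grade}, put
\begin{equation*}
T(\mu):=\sum_\alpha f(\alpha)\,\Theta(\mu)(\alpha),\qquad f(\alpha):=\exp\Big(-\frac{r|\alpha|}{n}+\frac{i\pi R(\alpha)}{n\ln n}\Big).
\end{equation*}
Then $\norm{T}=1$, because $|f|\le f(0)=1$. With $s:=|\alpha+\beta|/n$, Eq.~\eqref{eq:R} yields
\begin{equation*}
|f(\alpha+\beta)-f(\alpha)f(\beta)|\le e^{-rs}\,\frac{\pi s\ln2}{\ln n}\le\frac{\pi\ln2}{e\,r\ln n}\le r .
\end{equation*}
As $\Theta$ is a contractive homomorphism, $\df T\le r$.

Suppose that $\chi$ is multiplicative and $\norm{\chi-T}<e^{-r}$, and let $z_j:=\chi(\sigma_j)$. For $1\le m\le n$ we have $T(\sigma_j^{*m})=e^{-rm/n}\ge e^{-r}$, and hence $\operatorname{Re}z_j^m>0$. By induction on $m$, the principal argument of $z_j$ satisfies $m|\arg z_j|<\pi/2$ for all these $m$. Thus $|\arg z_j|<\pi/(2n)$, and
\begin{equation*}
\operatorname{Re}\chi(\sigma_1*\dots*\sigma_n)=\operatorname{Re}(z_1\cdots z_n)>0 .
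\end{equation*}
On the other hand, $R(1,\dots,1)=n\ln n$ gives $T(\sigma_1*\dots*\sigma_n)=-e^{-r}$. This contradicts $\norm{\chi-T}<e^{-r}$.
\end{proof}

Together, the two theorems give the classification announced in the introduction.

\begin{corollary}[Classification]\label{c:main}\leavevmode
\begin{enumerate}[(i)]
\item Let $G$ be almost connected, or discrete and locally finite. Then $A(G)$ is AMNM if and only if $d(K)$ is bounded as $K$ runs over the nontrivial compact subgroups of $G$.
\item Let $G$ be a locally compact abelian group. Then $M(G)$ is AMNM if and only if $G$ is discrete.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity in both parts is Thm.~\ref{th:neg}, and sufficiency in (ii) is Thm.~\ref{th:J}. For sufficiency in (i), Thm.~\ref{th:pos} leaves us to check that $q(G)<\infty$. If $G$ is locally finite, this is the hypothesis itself.

If $G$ is almost connected, it has a compact normal subgroup $N$ such that $G/N$ is a Lie group with finitely many components~\cite{MZ}. A nontrivial closed subgroup $H\subseteq N$ is compact and is covered by the hypothesis. Any other nontrivial closed subgroup $H$ has a nontrivial closed image in $G/N$, so $d(H)$ is bounded by Eq.~\eqref{eq:Lie} applied to $G/N$.
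\end{proof}

\section{Discussion}

Since $d(\mathrm{SU}(m))=m$, the Fourier algebra of the compact connected group $\prod_{m\ge2}\mathrm{SU}(m)$ is not AMNM, although that of every finite subproduct is. Similarly, the alternating groups have $d(\mathrm{Alt}(m))=m-1$ for $m\ge6$. So the property fails for every discrete group that contains all finite groups, such as Thompson's finitely presented group $V$. On the other hand, it holds for free groups and for $\mathrm{SL}_3(\R)$. Amenability of $G$ is thus neither necessary nor sufficient.

The factor $2$ in Thm.~\ref{th:pos} is universal, but the threshold $\delta$ cannot be. Indeed, $q(\mathrm{SU}(D))=D$, so Thm.~\ref{th:neg} forces $\delta<1/D$ for $D\ge3$ and $\tau\le1$. The threshold produced by our proof is far smaller, and we have not determined its correct order.

We also do not obtain a classification of Fourier algebras for all locally compact groups. Thm.~\ref{th:pos} needs a bound on $d(H)$ for all closed compactly generated subgroups, while Thm.~\ref{th:neg} uses only compact ones. The two conditions agree for the groups in Cor.~\ref{c:main}~(i), but they differ, for example, for $\mathrm{SL}_n(\mathbb Q_p)$ and for torsion-free finitely generated simple groups. These cases are left open.

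\begin{thebibliography}{99}
\bibitem{Eym} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92}, 181 (1964).
\bibitem{J86} B. E. Johnson, \emph{Approximately multiplicative functionals}, J. London Math. Soc. (2) \textbf{34}, 489 (1986).
\bibitem{Jar} K. Jarosz, \emph{Almost multiplicative functionals}, Studia Math. \textbf{124}, 37 (1997).
\bibitem{Sid} S. J. Sidney, \emph{Are all uniform algebras AMNM?}, Bull. London Math. Soc. \textbf{29}, 327 (1997).
\bibitem{How} R. A. J. Howey, \emph{Approximately multiplicative functionals on algebras of smooth functions}, J. London Math. Soc. (2) \textbf{68}, 739 (2003).
\bibitem{Choi} Y. Choi, \emph{Approximately multiplicative maps from weighted semilattice algebras}, J. Aust. Math. Soc. \textbf{95}, 36 (2013).
\bibitem{J88} B. E. Johnson, \emph{Approximately multiplicative maps between Banach algebras}, J. London Math. Soc. (2) \textbf{37}, 294 (1988).
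\bibitem{FR} B. E. Forrest and V. Runde, \emph{Amenability and weak amenability of the Fourier algebra}, Math. Z. \textbf{250}, 731 (2005).
\bibitem{DGH} H. G. Dales, F. Ghahramani and A. Ya. Helemskii, \emph{The amenability of measure algebras}, J. London Math. Soc. (2) \textbf{66}, 213 (2002).
\bibitem{KL} E. Kaniuth and A. T.-M. Lau, \emph{Fourier and Fourier--Stieltjes Algebras on Locally Compact Groups} (American Mathematical Society, 2018).
\bibitem{Herz} C. Herz, \emph{Harmonic synthesis for subgroups}, Ann. Inst. Fourier \textbf{23}, no.~3, 91 (1973).
\bibitem{TT} M. Takesaki and N. Tatsuuma, \emph{Duality and subgroups, II}, J. Funct. Anal. \textbf{11}, 184 (1972).
\bibitem{Gow} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17}, 363 (2008).
\bibitem{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65}, 612 (2002).
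\bibitem{CS} K. L. Clarkson and P. W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4}, 387 (1989).
\bibitem{KL00} E. Kaniuth and A. T.-M. Lau, \emph{A separation property of positive definite functions on locally compact groups and applications to Fourier algebras}, J. Funct. Anal. \textbf{175}, 89 (2000).
\bibitem{Ribe} M. Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. \textbf{73}, 351 (1979).
\bibitem{John} F. John, \emph{Rotation and strain}, Comm. Pure Appl. Math. \textbf{14}, 391 (1961).
\bibitem{CW} J. Cuesta and M. M. Wolf, \emph{Are almost-symmetries almost linear?}, arXiv:1812.10019.
\bibitem{HK} E. Hewitt and S. Kakutani, \emph{A class of multiplicative linear functionals on the measure algebra of a locally compact abelian group}, Illinois J. Math. \textbf{4}, 553 (1960).
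\bibitem{Rud} W. Rudin, \emph{Fourier Analysis on Groups} (Interscience, 1962).
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups} (Interscience, 1955).
\end{thebibliography}

\end{document}
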